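\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\dist}{\operatorname{dist}}

\title[Interior criteria for the inviscid limit]{A short proof of the Constantin--Vicol criteria for the inviscid limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Constantin and Vicol showed that weak inviscid limits of Navier-Stokes flows in a bounded domain solve the Euler equations, in 2D under interior enstrophy bounds, and in 3D under interior bounds on the second order structure function. We derive both theorems from one short lemma, whose proof consists of averaging the velocity over balls. The only compactness used is that of scalar functions of time. In both cases the convergence turns out to be strong in the interior.
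\end{abstract}

\maketitle

\section{Introduction}

In turbulent flows the mean square of the velocity increment across a distance $|y|$ is observed to scale roughly like $|y|^{2/3}$, down to a cutoff length which shrinks with the viscosity \cite{Frisch}. Near a solid wall there are also thin layers of large shear, which can separate. It is not known in general whether the bulk of such a flow obeys the Euler equations in the limit of zero viscosity.

Kato's criterion \cite{Kato} decides convergence to a smooth Euler solution in terms of the dissipation next to the wall. Constantin and Vicol \cite{CV} proposed to look only at the interior, and to accept any weak Euler solution as a limit. They proved that each of the following conditions is sufficient.

\smallskip
1. In 2D, the enstrophy on every compact set is bounded uniformly in time and viscosity.

\smallskip
2. In 3D, the second order structure function on every compact set is bounded by a positive power of $|y|$ above the cutoff length, and the velocities converge weakly at almost every time.
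\smallskip

Their first proof applies the Aubin-Lions lemma to the localized vorticity equation in negative Sobolev spaces. The second rests on a commutator identity for mollified products. Drivas and Nguyen \cite{DN} treated both dimensions together and showed, for a particular cutoff length, that convergence at almost every time need not be assumed. They use Besov embeddings, the vorticity equation and the Aubin-Lions lemma, and then invoke the 3D theorem of \cite{CV}. Seis, Wiedemann and Wo\'znicki \cite{SWW} approach the 2D theorem through strong interior convergence of the velocity, using elliptic regularity and the Aubin-Lions lemma (see Remark \ref{rem:ex}). Vorticity measures are considered in \cite{CLNV}, and interior vorticity bounds are derived from interior velocity bounds in \cite{BLN}. On the torus, the connection between structure functions and strong compactness is well known \cite{CG,LMP,Drivas}.

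In this paper both theorems of \cite{CV} are obtained from one observation. The average of the velocity over a fixed ball converges strongly as a function of time, and the structure function controls the difference between the velocity and its averages. The velocity therefore converges strongly in the interior, and the nonlinear term needs no separate treatment. The argument does not use the vorticity equation, elliptic regularity, commutators or the Aubin-Lions lemma, and no subsequences are extracted.

The ingredients are classical. Testing against one divergence-free field at a time, and then controlling the small scales separately, is how Leray \cite{Leray} and Hopf \cite{Hopf} obtained compactness at fixed viscosity. Proofs of compactness by mollification, including the case of divergence-free test fields, are developed in \cite{Moussa}. Our point is that this scheme alone gives the results of \cite{CV}, with no information on the size of the flow near the wall other than its energy.

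The rest of this section contains the notation and the lemma. The 2D theorem is proved in Section 2, the 3D theorem in Section 3, and Section 4 is a short discussion.

\medskip

Let $\Omega\subset\R^d$ be open and let $0<T<\infty$. We write $(\cdot,\cdot)$ for the scalar product of $L^2(\Omega)$, and $\|\cdot\|_K$ for the norm of $L^2(K\times(0,T))$. The space of divergence-free fields in $C_0^\infty(\Omega)^d$ is denoted by $\V$, and its closure in $L^2(\Omega)^d$ by $H$. We consider solutions of
\begin{equation}\label{nse}
\partial_tu_n+u_n\cdot\nabla u_n-\nu_n\Delta u_n+\nabla p_n=f_n,\qquad \nabla\cdot u_n=0,
\end{equation}
with $\nu_n\to0$. The weak form of \eqref{nse} is
\begin{equation}\label{weak}
\int_0^T\big[(u_n,\partial_t\Phi)+(u_n\otimes u_n,\nabla\Phi)+\nu_n(u_n,\Delta\Phi)+(f_n,\Phi)\big]\,dt=0
\end{equation}
for all divergence-free $\Phi\in C_0^\infty(\Omega\times(0,T))^d$. As in \cite{CV}, a weak solution of the Euler equations with force $f$ is a divergence-free field which satisfies this identity with $f$ in place of $f_n$ and without the viscous term.

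In a smooth bounded domain, by a solution of the Navier-Stokes equations we mean a Leray-Hopf solution with $u_n=0$ on $\partial\Omega$; strong solutions are a special case. Such a solution satisfies \eqref{weak}, belongs to $L^2(0,T;H\cap H_0^1(\Omega))$, and by the energy inequality obeys
\begin{equation}\label{energy}
\sup_{0\le t\le T}\|u_n(t)\|_{L^2(\Omega)}\le\|u_n(0)\|_{L^2(\Omega)}+2\int_0^T\|f_n(t)\|_{L^2(\Omega)}\,dt .
\end{equation}
For a compact set $K\subset\Omega$ and $|y|<\dist(K,\partial\Omega)$, the second order structure function is
\[
S_n(y;K)=\int_0^T\!\!\int_K|u_n(x+y,t)-u_n(x,t)|^2\,dx\,dt .
\]

\begin{lemma}\label{lem}
Let $u_n\in L^2(0,T;H)$ satisfy \eqref{weak} with $\nu_n\to0$, and let $u_n\rightharpoonup u$ and $f_n\rightharpoonup f$ weakly in $L^2(0,T;L^2(\Omega))$. Assume that
\begin{equation}\label{S}
\lim_{y\to0}\ \limsup_{n\to\infty}\ S_n(y;K)=0\qquad\text{for every compact }K\subset\Omega .
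\end{equation}
Then $\|u_n-u\|_K\to0$ for every compact $K\subset\Omega$, and $u$ is a weak solution of the Euler equations with force $f$.
\end{lemma}

\noindent{\bf Proof.} Put $v_n=u_n-u$. By weak convergence, $u\in L^2(0,T;H)$, and the norms $\|u_n\|_\Omega$, $\|v_n\|_\Omega$, $\|f_n\|_\Omega$ are bounded by a constant $M$.

\smallskip
\noindent\emph{Step 1.} We claim that
\begin{equation}\label{time}
(v_n,\varphi)\to0\quad\text{strongly in }L^2(0,T),\qquad\text{for every }\varphi\in L^2(\Omega)^d .
\end{equation}
If $\varphi\in\V$, then \eqref{weak} with $\Phi=\theta(t)\varphi(x)$ gives
\begin{equation}\label{ode}
\frac{d}{dt}(u_n,\varphi)=(u_n\otimes u_n,\nabla\varphi)+\nu_n(u_n,\Delta\varphi)+(f_n,\varphi),
\end{equation}
and the right side is bounded in $L^1(0,T)$. The embedding $W^{1,1}(0,T)\subset L^2(0,T)$ is compact \cite[Theorem 8.8]{Brezis}, so the weak convergence of $(u_n,\varphi)$ to $(u,\varphi)$ is strong. If $\varphi\in H^\perp$, then $(v_n,\varphi)=0$. The claim follows, because $\V+H^\perp$ is dense in $L^2(\Omega)^d$ and $\|(v_n,\varphi)\|_{L^2(0,T)}\le M\|\varphi\|_{L^2(\Omega)}$.

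\smallskip
\noindent\emph{Step 2.} Fix $K$ and $0<r<\dist(K,\partial\Omega)$, and let $A_rw(x,t)$ be the average of $w(\cdot,t)$ over the ball $x+B_r$. For $x\in K$, each component of $A_rv_n(x,\cdot)$ has the form $(v_n,\varphi)$. Thus $\|A_rv_n(x,\cdot)\|_{L^2(0,T)}$ tends to zero by \eqref{time}, and it is at most $M|B_r|^{-1/2}$. Dominated convergence in $x$ gives $\|A_rv_n\|_K\to0$. Next, by Jensen's inequality,
\[
\|u_n-A_ru_n\|_K^2\le\frac1{|B_r|}\int_{B_r}S_n(y;K)\,dy .
\]
Since $S_n\le4M^2$, Fatou's lemma allows us to move $\limsup_n$ inside this integral. Writing $v_n=(u_n-A_ru_n)+A_rv_n+(A_ru-u)$, we obtain
\[
\limsup_{n\to\infty}\|v_n\|_K\le\Big(\frac1{|B_r|}\int_{B_r}\limsup_{n\to\infty}S_n(y;K)\,dy\Big)^{1/2}+\|A_ru-u\|_K .
\]
As $r\to0$, the first term on the right vanishes by \eqref{S}, and the second by the continuity of translations in $L^2$. Hence $\|v_n\|_K\to0$. In particular $u_n\otimes u_n\to u\otimes u$ in $L^1(K\times(0,T))$, and we may pass to the limit in \eqref{weak}. \qed

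\section{2D}

Let $\nabla^\perp=(-\partial_2,\partial_1)$ and $\omega_n=\nabla^\perp\cdot u_n$. The following statement contains Theorem 2.1 of \cite{CV}, where the data and the forces are assumed to be bounded in $H^1$.

\begin{thm}\label{thm2}
Let $\Omega\subset\R^2$ be a smooth bounded domain, and let $u_n$ solve the Navier-Stokes equations with $\nu_n\to0$, with initial data bounded in $L^2(\Omega)$, and with $f_n\rightharpoonup f$ in $L^2(0,T;L^2(\Omega))$. Suppose that for every compact $K\subset\Omega$
\begin{equation}\label{enst}
\sup_n\ \sup_{0\le t\le T}\int_K|\omega_n(x,t)|^2\,dx<\infty .
\end{equation}
Then every weak limit $u_\infty$ of $u_n$ in $L^2(0,T;L^2(\Omega))$ is a strong limit in $L^2(0,T;L^2_{loc}(\Omega))$ and a weak solution of the Euler equations. It belongs to $L^\infty(0,T;L^2(\Omega))$, and its vorticity satisfies
\begin{equation}\label{vort}
\partial_t\omega_\infty+u_\infty\cdot\nabla\omega_\infty=\nabla^\perp\cdot f,
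\qquad
\sup_{0\le t\le T}\int_K|\omega_\infty(x,t)|^2\,dx<\infty
\end{equation}
for every compact $K\subset\Omega$.
\end{thm}

\noindent{\bf Proof.} We label the convergent sequence by $u_n$. Take $\chi\in C_0^\infty(\Omega)$ equal to $1$ near $K$. Every $w\in H^1(\R^2)^2$ satisfies $\|\nabla w\|_{L^2}^2=\|\nabla\cdot w\|_{L^2}^2+\|\nabla^\perp\cdot w\|_{L^2}^2$, by Plancherel's theorem. Therefore \eqref{energy} and \eqref{enst} give
\begin{equation}\label{H1}
\|\nabla(\chi u_n)\|_{L^2}^2=\|u_n\cdot\nabla\chi\|_{L^2}^2+\|\chi\omega_n+u_n\cdot\nabla^\perp\chi\|_{L^2}^2\le C_K
\end{equation}
for all $n$ and almost all $t$. Since $\|w(\cdot+y)-w\|_{L^2}\le|y|\,\|\nabla w\|_{L^2}$, we have $S_n(y;K)\le TC_K|y|^2$ for small $y$, and Lemma \ref{lem} applies.

The uniform bounds on $\|u_n(t)\|_{L^2}$ and $\|\nabla(\chi u_n(t))\|_{L^2}$ define a closed convex subset of $L^2(0,T;H)$. It is weakly closed, so $u_\infty$ obeys the same bounds for almost all $t$. They hold for all $t$ if we choose the representative of $u_\infty$ which is weakly continuous in $H$; it exists because $u_\infty\in L^\infty(0,T;H)$ and, by the Euler equations, $(u_\infty,\varphi)\in W^{1,1}(0,T)$ for $\varphi\in\V$. Finally, the equation in \eqref{vort} is the curl of the Euler equations, since $\nabla^\perp\cdot(u\cdot\nabla u)=\nabla\cdot(u\omega)$ for divergence-free $u\in H^1_{loc}$. \qed

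\begin{rem}\label{rem:unif}
The convergence is in fact uniform in time, as stated in \cite{SWW} for unforced flows. By \eqref{energy}, the right side of \eqref{ode} is bounded in $L^2(0,T)$, so the Arzel\`a-Ascoli theorem gives \eqref{time} in $L^\infty(0,T)$. Step 2 then shows that $A_rv_n\to0$ in $L^\infty(0,T;L^2(K))$, while \eqref{H1} gives $\|v_n(t)-A_rv_n(t)\|_{L^2(K)}\le2C_K^{1/2}r$ for small $r$.
\end{rem}

\section{3D}

The next statement contains Theorem 3.1 of \cite{CV}, in which $\eta(n)=\epsilon^{-1/4}\nu_n^{3/4}$ is the Kolmogorov length and convergence at almost every time is assumed.

\begin{thm}\label{thm3}
Let $\Omega\subset\R^3$ be a smooth bounded domain, and let $u_n$ solve the Navier-Stokes equations with $\nu_n\to0$, with initial data bounded in $L^2(\Omega)$, and with $f_n\rightharpoonup f$ in $L^2(0,T;L^2(\Omega))$. Suppose that for every compact $K\subset\Omega$ there are $E_K>0$, $\zeta_2>0$ and a sequence $\eta(n)\to0$ such that
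\begin{equation}\label{s2}
S_n(y;K)\le E_K|y|^{2\zeta_2}\qquad\text{for}\quad\eta(n)\le|y|<\dist(K,\partial\Omega).
\end{equation}
Let $u_n\rightharpoonup u_\infty$ weakly in $L^2(0,T;L^2(\Omega))$, or let $u_n(t)\rightharpoonup u_\infty(t)$ weakly in $L^2(\Omega)$ for almost every $t$. Then $u_n\to u_\infty$ strongly in $L^2(0,T;L^2_{loc}(\Omega))$, and $u_\infty$ is a weak solution of the Euler equations.
\end{thm}

\noindent{\bf Proof.} The second kind of weak convergence implies the first, by \eqref{energy} and dominated convergence. A fixed $y$ with $0<|y|<\dist(K,\partial\Omega)$ lies in the range of \eqref{s2} for all large $n$. Thus $\limsup_nS_n(y;K)\le E_K|y|^{2\zeta_2}$, and Lemma \ref{lem} applies. \qed

\begin{rem}\label{rem:nec}
Strong interior convergence implies that $S_n(y;K)$ tends to the structure function of $u_\infty$. Consequently $u_\infty$ satisfies the bound in \eqref{s2} for all $|y|<\dist(K,\partial\Omega)$. It also follows that \eqref{S} is necessary for the strong convergence in Lemma \ref{lem}.
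\end{rem}

\begin{rem}\label{rem:ex}
The boundary condition entered the proof of Lemma \ref{lem} only through $u_n(t)\in H$. Without it, strong convergence can fail. The potential flows $u_n=\sin(nt)\,e_1$, $p_n=-nx_1\cos(nt)$, of the type considered by Serrin \cite{Serrin}, solve \eqref{nse} with $f_n=0$. They have no vorticity and no spatial increments, and they converge only weakly. In the arXiv version of \cite{SWW}, the Aubin-Lions lemma is applied on an interior subdomain, with $\partial_tu_n$ bounded in the dual of the divergence-free test fields. The flows above are zero in that dual, so the boundary condition is needed at this point, and Step 1 is one way of using it.
\end{rem}

The proofs of Theorems \ref{thm2} and \ref{thm3} are complete. It is noted in \cite{CV} that the 3D result requires only local energy bounds, and holds in unbounded domains. We close by checking that our argument has the same reach, in any dimension and with no boundary condition at all.

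\begin{prop}\label{prop}
Let $\Omega\subset\R^d$ be any open set, and let $u_n$ be divergence-free fields satisfying \eqref{weak} and \eqref{S}, with $\nu_n\to0$. If $u_n\rightharpoonup u$ and $f_n\rightharpoonup f$ weakly in $L^2(K\times(0,T))$ for every compact $K\subset\Omega$, then $u$ is a weak solution of the Euler equations.
\end{prop}

\noindent{\bf Proof.} Let $\Phi$ be a divergence-free test field supported in $K\times(0,T)$. Put $v_n=u_n-u$ and $N(w)=\int_0^T(w\otimes w,\nabla\Phi)\,dt$. The difference $N(u_n)-N(u)-N(v_n)$ is linear in $v_n$ and tends to zero, so we must show that $N(v_n)\to0$.

Let $j_r$ be a smooth probability density supported in $B_r$, with $r$ small, and let $w_n=j_r*v_n$. As in Step 2, $\limsup_n\|v_n-w_n\|_K$ tends to zero with $r$. Since $|N(v_n)-N(w_n)|\le C\|v_n-w_n\|_K$ with $C$ independent of $n$ and $r$, it suffices to prove that $N(w_n)\to0$ for fixed $r$. Both $w_n$ and $\Phi$ are divergence-free, so
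\[
N(w_n)=-\sum_{i,k}\int_0^T\!\!\int_K\Phi_k\,w_{n,i}\,(\partial_iw_{n,k}-\partial_kw_{n,i})\,dx\,dt .
\]
At $x\in K$ the last factor equals $(v_n,\varphi)$, where
\[
\varphi(z)=(\partial_ij_r)(x-z)\,e_k-(\partial_kj_r)(x-z)\,e_i
\]
belongs to $\V$. For $\varphi\in\V$, the proof of \eqref{time} used only the equation and local bounds. By dominated convergence in $x$, this factor tends to zero in $L^2(K\times(0,T))$. The other factors are bounded in that space, and so $N(w_n)\to0$. \qed

\medskip

Here the vorticity is paired with the velocity, as in the 2D proof of \cite{CV}. The same form of the nonlinearity is used for the incompressible limit in \cite{LM}.

\section{Discussion}

The two criteria of \cite{CV} are instances of the single condition \eqref{S}, in which the limit of zero viscosity is taken before the separation $y$ is sent to zero. This order of limits explains why neither the cutoff length nor the scaling exponent matters. For flows in $H$, condition \eqref{S} is equivalent to strong convergence in the interior. The results remain conditional: we do not verify \eqref{S} for general no-slip flows, and we obtain no strong convergence up to the wall, where energy may concentrate or be dissipated.

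\end{document}
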